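# A short proof of the endpoint estimate for the spherical maximal operator on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon and Kim proved that the spherical maximal operator on the Heisenberg group $\mathbb R^d\times\mathbb R$, $d>2$, is of restricted weak type at $p=d/(d-1)$. We give a short proof. We expand the spherical mean in a Fourier series in the *square* of the radius. The coefficients are operators with quadratic phase, whose $L^2$ bounds follow from Plancherel's theorem. The proof works on every two-step nilpotent group with $d\ge3$.

## 1. Introduction

Let $B:\mathbb R^d\times\mathbb R^d\to\mathbb R^m$ be bilinear and skew-symmetric. Let $G=\mathbb R^d\times\mathbb R^m$, with Lebesgue measure and the product
$$(x,u)\cdot(y,v)=(x+y,\ u+v+B(x,y)).$$
We identify $y\in\mathbb R^d$ with $(y,0)\in G$. With $\sigma$ the normalized measure on $S^{d-1}$, put
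$$A_tf(z)=\int_{S^{d-1}}f(z\cdot t\omega)\,d\sigma(\omega),\qquad Mf=\sup_{t>0}|A_tf|.$$

**Theorem.** *Let $d\ge3$ and $p=d/(d-1)$. There is a constant $C=C(G)$ such that*
$$|\{M1_E>\alpha\}|\le C\alpha^{-p}|E|$$
*for every measurable set $E\subset G$ of finite measure and every $\alpha>0$.*

The Heisenberg group is the case $m=1$, $B(x,y)=\langle x,Jy\rangle$, with $J$ any invertible skew-symmetric matrix. In that case this is exactly the Main Theorem of Jeon and Kim [JK].

**Earlier results.** In $\mathbb R^d$, $d\ge3$, Stein [St] proved $L^r$ boundedness for $r>d/(d-1)$, and Bourgain [Bo] proved the restricted weak type endpoint. Nevo and Thangavelu [NeT] introduced the operator on the Heisenberg group. The sharp range $r>d/(d-1)$ there is due to Müller and Seeger [MS] and to Narayanan and Thangavelu [NaT]. Ryu and Seeger [RS] extended this range to all two-step groups with $d\ge 3$. They also proved the endpoint estimate for $t$ restricted to a compact subinterval of $(0,\infty)$.

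The endpoint estimate for the supremum over all $t>0$ on the Heisenberg group is due to Jeon and Kim [JK], and theirs is the only proof I know. It uses a two-parameter frequency decomposition, two further splittings into main and tail terms, Bessel asymptotics, and two oscillatory kernel estimates. It also needs a Whitney decomposition and a Hörmander condition, which is verified in five cases.

**What is new.** The proof in Sections 2–5 uses none of these steps.

- The operator is decomposed once, by a Fourier series in $t^2$. There are no frequency cutoffs on $G$ and no tail terms.
- All the $L^2$ information comes from Plancherel's theorem and one determinant (Lemma 2).
- The same lemma controls the bad part in the Calderón–Zygmund argument, so no pointwise regularity of kernels is needed.

As far as I know, the Theorem itself is new for general two-step groups. Section 6, which is not needed for the Theorem, extends it to the convex surfaces considered in [RS].

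**Borrowed ideas.** In Section 5, the shape of the balls, the raised stopping height and the horizontally enlarged exceptional set come from [JK]. Bad functions of the form $(I-P)f$ follow Duong–McIntosh [DM] and Blunck–Kunstmann [BK]. The final summation is Bourgain's [Bo]. Almost orthogonality between scales was used for this operator in [MS]. Expansion in the squared radius is familiar from the circle method for discrete spheres [MSW].

Only textbook results are used without proof. These are Plancherel's theorem, Riesz–Thorin interpolation, the normability of $L^{q,\infty}$ for $q>1$, and the Vitali, Hardy–Littlewood and Lebesgue theorems for a doubling metric measure space [He, Chapters 1–2].

## 2. Preliminaries

It suffices to prove
$$|\{Mf>\alpha\}|\lesssim\alpha^{-p}\|f\|_1\qquad\text{for }f\in C_c^\infty(G),\ 0\le f\le1.\tag{1}$$
Indeed, monotone convergence then gives the Theorem for open sets. For general $E$, choose increasing closed sets $F_i$ and decreasing open sets $U_i$ with $F_i\subset E\subset U_i$ and $|U_i\setminus F_i|\to0$. The open case gives $M1_{U_i\setminus F_i}\to0$ almost everywhere. Hence $M1_E=\lim M1_{U_i}$ is well defined almost everywhere, is measurable, and satisfies the same bound.

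For $\lambda\in\mathbb R^m$, define the skew-symmetric matrix $J_\lambda$ by $\lambda\cdot B(x,y)=\langle x,J_\lambda y\rangle$. We may assume that
$$|B(x,y)|\le|x||y|,\qquad |\lambda|\lesssim\|J_\lambda\|.\tag{2}$$
The first inequality is arranged by rescaling $u$. The second is automatic on the Heisenberg group. In general, let $V$ be the span of the values of $B$. The operator $M$ acts separately on the slices $\mathbb R^d\times(u+V)$, so by Fubini's theorem we may assume $V=\mathbb R^m$, with $m=0$ allowed. Then $\lambda\mapsto J_\lambda$ is injective, which gives the second inequality.

Write $R_wf(z)=f(z\cdot w)$. These operators are isometries of every $L^q$, and $R_wR_{w'}=R_{w\cdot w'}$. Since $B$ is skew-symmetric, every line $t\mapsto tw$ is a one-parameter subgroup. For $w=(h,v)$ its generator is
$$D_w=h\cdot\nabla_x+(v+B(x,h))\cdot\nabla_u,\qquad \partial_tR_{tw}=R_{tw}D_w=D_wR_{tw}.$$
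Put $X_j=D_{(e_j,0)}$. On $C_c^\infty$ we have $X_j^*=-X_j$.

We write $q'=q/(q-1)$. Implicit constants may depend on $G$, on $q$ and on fixed cutoff functions, but never on the indices $k,n,\ell,\nu$ below.

## 3. A Fourier series in the squared radius

Fix a real function $\chi\in C_c^\infty((0,2\pi))$ with $\chi=1$ on $[1,4]$. For integers $k\ge1$ and $n\in\mathbb Z$, define
$$T_{k,n}f=\frac1k\int\chi(s)e^{iks}\,\partial_s\big(A_{2^n\sqrt s}f\big)\,ds
=-\int\Big(i\chi(s)+\frac{\chi'(s)}k\Big)e^{iks}A_{2^n\sqrt s}f\,ds.\tag{3}$$
The second expression shows that
$$T_{k,n}=\int_{|y|<3\cdot2^n}\kappa_{k,n}(y)R_y\,dy,\qquad\|\kappa_{k,n}\|_{L^1(\mathbb R^d)}\lesssim1.\tag{4}$$
In particular these operators are uniformly bounded on every $L^q$. Set
$$S_kf=\sup_n|T_{k,n}f|,\qquad Nf=\sup_{r>0}\frac1r\int_0^rA_t|f|\,dt.$$

**Lemma 1.** *The operator $N$ is bounded on $L^q$ for $q>1$. For real $f\in C_c^\infty$,*
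$$Mf\lesssim Nf+\sum_{k\ge1}S_kf.$$

*Proof.* The first claim is the method of rotations. We have
$$Nf\le\int_{S^{d-1}}\Big(\sup_{r>0}\frac1r\int_0^r|R_{t\omega}f|\,dt\Big)\,d\sigma(\omega).$$
For fixed $\omega$, the map $(z',t)\mapsto z'\cdot t\omega$ is a measure-preserving bijection from $(\omega^\perp\times\mathbb R^m)\times\mathbb R$ onto $G$. In these coordinates the integrand is a one-dimensional Hardy–Littlewood maximal function. Minkowski's inequality gives the claim.

For the second claim, fix $z$ and $n$, and let $F(s)=A_{2^n\sqrt s}f(z)$. Then $\int_0^{2\pi}|F|\lesssim Nf(z)$, so $|F(s_0)|\lesssim Nf(z)$ for some $s_0\in[1,4]$. Expand the smooth function $\chi F'$ on $[0,2\pi]$:
$$\chi(s)F'(s)=\frac1{2\pi}\sum_{k\in\mathbb Z}c_ke^{-iks}.$$
Here $|c_0|=|\int\chi'F|\lesssim Nf(z)$, and $|c_{\pm k}|=k|T_{k,n}f(z)|$ for $k\ge1$. Integrating from $s_0$ to $s\in[1,4]$ gives
$$|F(s)|\lesssim Nf(z)+\sum_{k\ge1}|T_{k,n}f(z)|.$$
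Every $t>0$ has the form $2^n\sqrt s$ with $s\in[1,4]$. ∎

We will prove the following bounds in Sections 4 and 5.

**Proposition.** *For $k\ge1$, $1<q<2$ and $f\in C_c^\infty$,*
$$\|S_kf\|_2\lesssim k^{-d/2}\|f\|_2,\tag{5}$$
$$\|S_kf\|_{q,\infty}\lesssim k^{-d/q'}\|f\|_q.\tag{6}$$

*Proof of the Theorem from the Proposition.* We prove (1). Since $Mf\le1$, we may assume $\alpha<1$. Put $K=\alpha^{-1/(d-1)}>1$ and fix $1<q<p$. Then $d/q'<1<d/2$. By Lemma 1, $Mf\lesssim H_1+H_2$, where
$$H_1=Nf+\sum_{k\le K}S_kf,\qquad H_2=\sum_{k>K}S_kf.$$
Since $L^{q,\infty}$ is normable, the Proposition gives
$$\|H_1\|_{q,\infty}\lesssim K^{1-d/q'}\|f\|_q,\qquad\|H_2\|_2\lesssim K^{1-d/2}\|f\|_2.$$
For both $r=q$ and $r=2$ we have $\|f\|_r^r\le\|f\|_1$ and
$$\big(K^{1-d/r'}/\alpha\big)^r=K^d=\alpha^{-p}.$$
This proves (1). ∎

From now on $k$ is fixed, and we write $T_n=T_{k,n}$.

## 4. The $L^2$ estimate

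For $a\in C_c^\infty(\mathbb R^d\setminus\{0\})$, let
$$\Gamma[a]=\int_{\mathbb R^d}e^{ik|y|^2}a(y)R_y\,dy.$$
This operator and its adjoint preserve $C_c^\infty(G)$. Below, $|w|$ is the Euclidean length of $w\in\mathbb R^{d+m}$.

**Lemma 2.** *For $f\in C_c^\infty(G)$ and $w\in G$,*
$$\|\Gamma[a]f\|_2\lesssim_ak^{-d/2}\|f\|_2,\qquad\|\Gamma[a]D_wf\|_2\lesssim_ak^{1-d/2}|w|\,\|f\|_2.$$

*Proof.* Take the Fourier transform in $u$, with dual variable $\lambda$. Then $R_y$ becomes the operator $\psi(x)\mapsto e^{i\langle x,J_\lambda y\rangle}\psi(x+y)$ on $L^2(\mathbb R^d)$. Substitute $x'=x+y$ and use $\langle x,J_\lambda x\rangle=0$. We find that $\Gamma[a]$ becomes the operator $\Gamma^\lambda$ with kernel
$$a(x'-x)\;e^{ik|x|^2}\,e^{-i\langle x,(2kI-J_\lambda)x'\rangle}\,e^{ik|x'|^2}.$$

Without the factor $a(x'-x)$, this is a Fourier transform composed with a linear change of variables and two unimodular multiplications. Its norm is then $(2\pi)^{d/2}|\det(2kI-J_\lambda)|^{-1/2}$. The factor
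$$a(x'-x)=(2\pi)^{-d}\int\hat a(\eta)\,e^{-i\eta\cdot x}e^{i\eta\cdot x'}\,d\eta$$
is an integrable superposition of further unimodular multiplications. Hence
$$\|\Gamma^\lambda\|_{2\to2}\lesssim_a|\det(2kI-J_\lambda)|^{-1/2}.\tag{7}$$

The eigenvalues of $J_\lambda$ are purely imaginary and include the pair $\pm i\|J_\lambda\|$. Therefore
$$|\det(2kI-J_\lambda)|\ge(2k)^{d-2}\big(4k^2+\|J_\lambda\|^2\big).$$
By (2), it follows that
$$\|\Gamma^\lambda\|_{2\to2}\lesssim_a\frac{k^{1-d/2}}{k+|\lambda|}.$$
Plancherel's theorem in $u$ now gives the first estimate, and also the second for the central derivatives $\partial_{u_\mu}$.

Since $D_w$ is linear in $w$, it remains to treat $X_j$. The chain rule gives
$$R_yX_jf=\partial_{y_j}(R_yf)+\sum_{\mu=1}^mB_\mu(y,e_j)\,R_y\partial_{u_\mu}f.$$
Integrating by parts in $y$, we get
$$\Gamma[a]X_j=-\Gamma[\partial_ja]-2ik\,\Gamma[y_ja]+\sum_{\mu=1}^m\Gamma[B_\mu(y,e_j)a]\,\partial_{u_\mu}.$$
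Each term on the right has norm $O(k^{1-d/2})$ by the cases already proved. ∎

We apply this lemma to both expressions in (3). Use the polar coordinates $y=t\omega$, $s=t^2$, in which $dt\,d\sigma(\omega)=c|y|^{1-d}dy$. Since $\partial_tR_{t\omega}=\sum_j\omega_jR_{t\omega}X_j$, formula (3) becomes
$$T_0=\frac1k\sum_{j=1}^d\Gamma[a_j]X_j=\Gamma[a_0]+\frac1k\Gamma[\tilde a_0].\tag{8}$$
The amplitudes do not depend on $k$:
$$a_j=c\chi(|y|^2)|y|^{-d}y_j,\qquad a_0=-2ic\chi(|y|^2)|y|^{2-d},\qquad\tilde a_0=-2c\chi'(|y|^2)|y|^{2-d}.$$
The last expression in (8) and Lemma 2 give
$$\|T_0D_w\|_{2\to2}\lesssim k^{1-d/2}|w|.\tag{9}$$

*Proof of (5).* Let $\Delta_nf(x,u)=f(2^nx,4^nu)$. The conjugation $T\mapsto\Delta_n^{-1}T\Delta_n$ preserves all $L^q$ operator norms. It takes $R_{(h,v)}$ to $R_{(2^nh,4^nv)}$, hence $T_0$ to $T_n$ and $X_j$ to $2^nX_j$. So (8), (9) and Lemma 2 give
$$T_\ell=\frac{2^\ell}k\sum_jU_{\ell,j}X_j,\qquad\|U_{\ell,j}\|_{2\to2}\lesssim k^{-d/2},\qquad\|T_nX_j\|_{2\to2}\lesssim2^{-n}k^{1-d/2},$$
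where $U_{\ell,j}=\Delta_\ell^{-1}\Gamma[a_j]\Delta_\ell$. Therefore
$$T_nT_\ell^*=-\frac{2^\ell}k\sum_j(T_nX_j)U_{\ell,j}^*$$
has norm $O(2^{\ell-n}k^{-d})$. Taking adjoints, we conclude that $\|T_nT_\ell^*\|_{2\to2}\lesssim2^{-|n-\ell|}k^{-d}$.

For any finite family $(g_n)$ in $L^2$ it follows that
$$\Big\|\sum_nT_n^*g_n\Big\|_2^2\lesssim k^{-d}\sum_{n,\ell}2^{-|n-\ell|}\|g_n\|_2\|g_\ell\|_2\lesssim k^{-d}\sum_n\|g_n\|_2^2.$$
By duality, $\sum_n\|T_nf\|_2^2\lesssim k^{-d}\|f\|_2^2$. This proves (5) for all $f\in L^2$. ∎

## 5. The weak type estimate

We now prove (6).

**Balls.** Put $[(x,u)]=\max\{k|x|,\sqrt{k|u|}\}$. For $z=(x,u)$ and $w=(y,v)$, (2) gives
$$k|u+v+B(x,y)|\le[z]^2+[w]^2+[z][w]/k\le([z]+[w])^2.$$
Thus $[z\cdot w]\le[z]+[w]$. Since $z^{-1}=-z$, the formula $[z^{-1}\cdot z']$ defines a metric on $G$. Its open balls are the sets $zQ_r$, where
$$Q_r=\{|x|<r/k,\ |u|<r^2/k\},\qquad|Q_r|=r^{d+2m}|Q_1|.$$
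The doubling constant does not depend on $k$. Hence the uncentered Hardy–Littlewood maximal operator for these balls is of weak type $(1,1)$ uniformly in $k$.

Let $P_\ell f(z)$ be the mean of $f$ over $zQ_{2^\ell}$. Equivalently, $P_\ell$ is the mean of $R_w$ over $w\in Q_{2^\ell}$. If $\nu\ge0$ and $w\in Q_{2^{-\nu}}$, then $|w|\le2^{1-\nu}/k$. Since $I-R_w=-D_w\int_0^1R_{tw}\,dt$, estimate (9) gives
$$\|T_0(I-P_{-\nu})\|_{2\to2}\lesssim2^{-\nu}k^{-d/2}.$$
By (4), the $L^1$ norm of this operator is $O(1)$. Riesz–Thorin interpolation and conjugation by $\Delta_n$ yield
$$\|T_n(I-P_{n-\nu})\|_{q\to q}\lesssim2^{-2\nu/q'}k^{-d/q'}\qquad(n\in\mathbb Z,\ \nu\ge0).\tag{10}$$

**The decomposition.** Normalize $\|f\|_q=1$, fix $\alpha>0$, and put $\beta=k^d\alpha$. We must show that
$$|\{S_kf>2\alpha\}|\lesssim\big(k^{-d/q'}/\alpha\big)^q=k^d\beta^{-q}.\tag{11}$$
Let $\Omega$ be the union of all balls on which the mean of $|f|^q$ exceeds $\beta^q$. Then $|\Omega|\lesssim\beta^{-q}$, and $|f|\le\beta$ almost everywhere outside $\Omega$.

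Let $\rho(z)$ be the distance from $z$ to $G\setminus\Omega$ in our metric. This function is $1$-Lipschitz and is positive exactly on $\Omega$. It is bounded, because $zQ_{\rho(z)}\subset\Omega$. Define
$$f_\ell=f\,1_{\{2^{\ell+1}<\rho\le2^{\ell+2}\}},\qquad b_\ell=(I-P_\ell)f_\ell,\qquad g=f\,1_{G\setminus\Omega}+\sum_{\ell\in\mathbb Z}P_\ell f_\ell.$$

Both $f_\ell$ and $P_\ell f_\ell$ vanish outside
$$W_\ell=\{2^\ell<\rho<5\cdot2^\ell\}\subset\Omega,$$
and each point lies in at most three of the sets $W_\ell$. If $z\in W_\ell$, the ball $zQ_{5\cdot2^\ell}$ is not contained in $\Omega$, so the mean of $|f|$ over it is at most $\beta$. Hence $|P_\ell f_\ell|\le5^{d+2m}\beta$.

It follows that $f=g+\sum_\ell b_\ell$, with bounded pointwise convergence. By (4), $T_n$ may be applied term by term. It also follows that
$$\|g\|_2^2\lesssim\beta^{2-q}+\beta^2|\Omega|\lesssim\beta^{2-q}.\tag{12}$$

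**The exceptional set.** Consider the open set
$$\Omega^*=\{z\cdot y:\ z\in\Omega,\ y\in\mathbb R^d,\ |y|<3\rho(z)\}.$$
If $\ell\ge n$, then $\rho>2^n$ on $W_\ell$, so (4) shows that $T_nb_\ell$ vanishes outside $\Omega^*$. Therefore
$$S_kf\le S_kg+H\quad\text{outside }\Omega^*,\qquad\text{where}\quad H=\sum_{\nu\ge1}\sup_n|T_nb_{n-\nu}|.$$
To prove (11), we show that each of the sets $\Omega^*$, $\{S_kg>\alpha\}$ and $\{H>\alpha\}$ has measure $O(k^d\beta^{-q})$.

*The set $\Omega^*$.* By (2),
$$Q_r\cdot\{y\in\mathbb R^d:|y|<r\}\subset\widetilde Q_r:=\{|x|<2r,\ |u|<2r^2/k\},$$
and $|\widetilde Q_r|=2^{d+m}k^d|Q_r|$. Apply Vitali's covering lemma to the balls $zQ_{\rho(z)}$, $z\in\Omega$. It selects disjoint balls $z_iQ_{r_i}\subset\Omega$ such that each $zQ_{\rho(z)}$ meets a selected ball with $\rho(z)\le2r_i$. For that ball, $z\in z_iQ_{3r_i}$ and $3\rho(z)\le6r_i$. Thus $\Omega^*\subset\bigcup_iz_i\widetilde Q_{6r_i}$, and
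$$|\Omega^*|\lesssim k^d\sum_i|Q_{r_i}|\le k^d|\Omega|\lesssim k^d\beta^{-q}.$$

*The good part.* By (5) and (12),
$$|\{S_kg>\alpha\}|\lesssim\alpha^{-2}k^{-d}\beta^{2-q}=k^d\beta^{-q}.$$

*The bad part.* The functions $f_\ell$ are restrictions of $f$ to disjoint sets, so $\sum_\ell\|f_\ell\|_q^q\le1$. By (10),
$$\|H\|_q\le\sum_{\nu\ge1}\Big(\sum_n\|T_n(I-P_{n-\nu})f_{n-\nu}\|_q^q\Big)^{1/q}\lesssim k^{-d/q'}\sum_{\nu\ge1}2^{-2\nu/q'}\lesssim k^{-d/q'}.$$
Chebyshev's inequality gives $|\{H>\alpha\}|\lesssim k^d\beta^{-q}$.

This proves (11), and with it the Proposition and the Theorem. ∎

## 6. An extension to convex surfaces

**Theorem′.** *The Theorem remains true if $S^{d-1}$ is replaced by the boundary $\Sigma$ of a bounded open convex set containing $0$, provided $\Sigma$ is smooth with nonvanishing Gaussian curvature. Here $\sigma$ is normalized surface measure on $\Sigma$, and $C$ also depends on $\Sigma$.*

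*Proof.* Dilating $\Sigma$ does not change $M$, so assume $\Sigma\subset\{|y|\le1\}$. Let $\gamma$ be the Minkowski functional of the convex set, and put $\phi=\gamma^2$. Away from the origin, the Hessian
$$\nabla^2\phi=2\gamma\nabla^2\gamma+2\nabla\gamma\otimes\nabla\gamma$$
is positive definite. Indeed, both terms are positive semidefinite. The first is positive on nonzero vectors orthogonal to $\nabla\gamma$, by the curvature assumption, and the second is positive on all other nonzero vectors.

In the coordinates $y=t\omega$, $\omega\in\Sigma$, we have $t^2=\phi(y)$, and $dt\,d\sigma(\omega)$ has a smooth density on $\mathbb R^d\setminus\{0\}$. So (8) holds, with different fixed amplitudes, once $|y|^2$ is replaced by $\phi(y)$ in the definition of $\Gamma[a]$. In the proof of Lemma 2, the factor $2y_j$ becomes $\partial_j\phi$. The only step in Sections 2–5 that needs a new argument is (7).

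To prove (7), we may assume by a partition of unity that $a$ is supported in a closed ball not containing $0$. The kernel of $\Gamma^\lambda(\Gamma^\lambda)^*$ at $(x,x+h)$ has the same modulus as
$$L(h)=\int a(y)\overline{a(y-h)}\,e^{i\Psi(y)}\,dy,\qquad\Psi(y)=k\big(\phi(y)-\phi(y-h)\big)+\langle J_\lambda h,y\rangle.$$
Put $\Lambda=|(2kI-J_\lambda)h|=(4k^2|h|^2+|J_\lambda h|^2)^{1/2}$.

On the support of the integrand, the segment from $y-h$ to $y$ lies in the ball. Since $\langle J_\lambda h,h\rangle=0$, we get $\langle\nabla\Psi,h\rangle\gtrsim k|h|^2$ there. Hence $k|h|\lesssim|\nabla\Psi|$, and then also
$$|J_\lambda h|\le|\nabla\Psi|+Ck|h|\lesssim|\nabla\Psi|.$$
Thus $|\nabla\Psi|\gtrsim\Lambda$, while every derivative of $\Psi$ of positive order is $O(\Lambda)$. Integrating by parts $d+1$ times gives $|L(h)|\lesssim(1+\Lambda)^{-d-1}$. By Schur's test,
$$\|\Gamma^\lambda\|_{2\to2}^2\le\int|L(h)|\,dh\lesssim|\det(2kI-J_\lambda)|^{-1},$$
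which is (7). ∎

Interpolating Theorem′ with the trivial $L^\infty$ bound recovers the $L^r$ boundedness for $r>d/(d-1)$ proved in [RS].
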